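\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,bm}

\begin{document}

\title{New limits on the CP-violating spin interaction of electrons
from unpolarized test bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use published equivalence-principle tests to constrain the
CP-violating monopole-dipole interaction between electrons and the
nucleons of the sun or the earth. If the exchanged boson has the
renormalizable (non-derivative) couplings from which this interaction
is conventionally derived, the field that splits the spin states also
raises the electron mass. This shift accelerates unpolarized bodies and
screens large ones. Including both effects, and allowing for
cancellation against the scalar force, we find an effective strength
$|g_{\rm P}^e g_{\rm S}^N|_{\rm eff}/(\hbar c)<1.1\times10^{-41}$ for
the sun and $<1.3\times10^{-40}$ for the earth ($2\sigma$,
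$\lambda>1$~AU). The best previous values are $9.4\times10^{-37}$ from a
spin pendulum and $4\times10^{-38}$ from stellar cooling combined with
free-fall data. Purely derivative couplings escape the new limits.
\end{abstract}
\maketitle

This Letter derives limits on a long-range coupling of electron spin to
matter from experiments that contained no polarized electrons. Moody and
Wilczek~\cite{mw} showed that a spin-0 boson with a scalar coupling to
nucleons and a pseudoscalar coupling to electrons generates the
CP-violating potential ($\hbar=c=1$)
\begin{equation}
V(r)=\frac{g_{\rm P}^e g_{\rm S}^N}{8\pi m_e}\,
\bm{\sigma}_e\cdot\hat{\bm r}
\left(\frac{1}{r\lambda}+\frac{1}{r^2}\right)e^{-r/\lambda}.
\label{eq:MW}
\end{equation}
With a spin pendulum and the sun as the source, Heckel et al.\ found
$|g_{\rm P}^e g_{\rm S}^N|<1.7\times10^{-36}$ for
$\lambda>1$~AU~\cite{h06}, and later $9.4\times10^{-37}$~\cite{h08}. We
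know of no better direct limit; the field is reviewed in
Ref.~\cite{cong}. A stronger, indirect limit follows by multiplying
separate bounds on the two couplings~\cite{raffelt,ohare}. The final
MICROSCOPE result~\cite{micro} gives $g_{\rm S}^N<8\times10^{-25}$, and
the most restrictive stellar-cooling claim we know is
$g_{\rm P}^e<5.2\times10^{-14}$~\cite{troitsky}. Their product is
$4\times10^{-38}$.

Equation~\ref{eq:MW} is conventionally obtained from~\cite{cong,ohare}
\begin{equation}
{\cal L}=\tfrac12(\partial\phi)^2-\frac{\phi^2}{2\lambda^2}
+g_{\rm S}\phi\,\bar NN-g_{\rm P}\phi\,\bar e\,i\gamma_5e .
\label{eq:L}
\end{equation}
We drop the superscripts and take both couplings positive. As in
Refs.~\cite{h06,h08}, protons and neutrons have equal scalar couplings,
electrons have none, and $\phi$ has negligible self-interactions in
vacuum. Let $\vartheta=g_{\rm P}\phi/m_e$. The chiral rotation
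$e\to\exp(-\tfrac{i}{2}\gamma_5\arctan\vartheta)\,e$ replaces the last
term of Eq.~\ref{eq:L} by a mass $m_e\sqrt{1+\vartheta^2}$ and a coupling
$\tfrac12\partial_\mu(\arctan\vartheta)\,\bar e\gamma^\mu\gamma_5e$.
(It also generates a coupling to $\bm E\cdot\bm B$, which plays no role
for unpolarized matter.) For $|\vartheta|\ll1$ a slow electron therefore
has the energy
\begin{equation}
V_e=-\tfrac12\,\bm{\sigma}_e\cdot\bm\nabla\vartheta
+\tfrac12\,m_e\vartheta^2 .
\label{eq:Ve}
\end{equation}
The first term gives Eq.~\ref{eq:MW}. The second acts on every electron,
whatever its spin. If $\vartheta\propto1/r$ and the spin energy is
$\beta=|\bm\nabla\vartheta|/2$, the second term exerts a force
$4m_er\beta^2$. Because $m_er\approx2\times10^{19}$ in low earth orbit,
this force is a very sensitive measure of $\beta$.

The second term is the pair term of pseudoscalar meson
theory~\cite{dyson}. Ferrer and Grifols~\cite{ferrer} and Fischbach and
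Krause~\cite{fk} studied the spin-independent two-boson force to which it
leads, and the latter used equivalence-principle data to bound
pseudoscalar couplings. Aldaihan et al.~\cite{aldaihan} computed two-boson
exchange at order $g_{\rm S}^2g_{\rm P}^2$. Those are loop effects between
pairs of particles. The effect used here is classical, and in an
unscreened source it grows as the square of the number of nucleons.
Screening and free-fall signals from quadratic couplings are
known~\cite{olive,hees}, as are nonlinear corrections to the sourcing of
light scalars~\cite{banerjee}. To our knowledge they have not been used
to constrain Eq.~\ref{eq:MW}.

Outside a spherical body of $N$ nucleons we write its contribution to
the field, and define an effective product $\cal G$, by
\begin{equation}
\phi=s\,\frac{g_{\rm S}N}{4\pi r}\,e^{-r/\lambda},\qquad
{\cal G}\equiv|g_{\rm P}^eg_{\rm S}^N|_{\rm eff}
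=g_{\rm P}g_{\rm S}|s| .
\label{eq:G}
\end{equation}
The spin potential of the body is $N$ times Eq.~\ref{eq:MW}, with
$\cal G$ in place of the product of couplings. Thus $\cal G$ is the
quantity that a spin experiment measures. Summing Eq.~\ref{eq:MW} over the
nucleons, as in Refs.~\cite{h06,h08}, amounts to setting $s=1$. Our work
lowers the direct limit on ${\cal G}_\odot$ by nearly five orders of
magnitude and the indirect limit by more than three. We first bound $s$
for the sun and the earth, and then apply the free-fall data.

By Eq.~\ref{eq:Ve}, an unpolarized body with $B$ nucleons and $Z$
electrons has energy $-g_{\rm S}B\phi+Zg_{\rm P}^2\phi^2/(2m_e)$. Its
scalar charge is $g_{\rm S}(B-Zw)$, where
\begin{equation}
w=\chi\phi/g_{\rm S},\qquad \chi=g_{\rm P}^2/m_e .
\end{equation}
In matter with nucleon density $n$ and $Y$ electrons per nucleon, the
static field obeys
\begin{equation}
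(-\nabla^2+\lambda^{-2})\,w=\chi n\,(1-Yw).
\label{eq:field}
\end{equation}
Near a given body $w=w_a+v$, where $w_a$ is the nearly uniform ambient
value due to distant matter and $v$ vanishes at infinity.
Equation~\ref{eq:field} allows no negative minimum of $w$, and it requires
$Yw\le1$ at a positive maximum. The sun~\cite{ssm} and the interstellar
gas have $Y\ge2/3$. We therefore assume
\begin{equation}
0\le w_a\le3/2
\label{eq:amb}
\end{equation}
and otherwise leave $w_a$ free. This presumes that such matter dominates
the ambient field and that $\phi$ has no background of another origin.
The body's own field satisfies
\begin{equation}
Lv=\chi n(1-Yw_a),\quad L=-\nabla^2+\lambda^{-2}+\chi Yn ,
\label{eq:v}
\end{equation}
and equals $\chi sNe^{-r/\lambda}/(4\pi r)$ outside the body. We will use
the comparison principle: if $Lf\ge0$ and $f$ has a non-negative limit at
infinity, then $f\ge0$. The two bounds on $s$ that follow are versions of
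standard bounds on a scattering length.

For the sun, $Y_0\le Y\le1$ with $Y_0=2/3$, so that $|1-Yw_a|\le1$. Let
$v_0$ be the decaying solution of $(-\nabla^2+\chi Y_0n)v_0=\chi n$, with
exterior form $\chi s_0N/(4\pi r)$. The comparison principle gives
$0\le v_0\le1/Y_0$. Since $Lv_0\ge\chi n\ge|Lv|$, it also gives
$|v|\le v_0$, and hence $|s|\le s_0e^{R_\odot/\lambda}\le1.005\,s_0$.
The source $\chi n(1-Y_0v_0)$ is non-negative, so $v_0$ inside the sun is
at least its surface value. Gauss's law then gives
\begin{equation}
s_0=\frac1N\int n\,(1-Y_0v_0)\,d^3r\le1-k_\odot s_0 ,
\end{equation}
where $k_\odot=\chi Y_0N_\odot/(4\pi R_\odot)$. Therefore
\begin{equation}
{\cal G}_\odot\le1.005\,\frac{g_{\rm P}g_{\rm S}}{1+k_\odot},\qquad
k_\odot=\left(\frac{g_{\rm P}}{5.33\times10^{-18}}\right)^{2},
\label{eq:sun}
\end{equation}
for $N_\odot=1.20\times10^{57}$ and $m_eR_\odot=1.80\times10^{21}$. The
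right-hand side is largest at $k_\odot=1$. At fixed $g_{\rm S}$, no value
of $g_{\rm P}$ can push ${\cal G}_\odot$ above
$2.7\times10^{-18}g_{\rm S}$.

For the earth we need a lower bound, and $\lambda^{-2}$ is negligible.
Rock, iron, air and water all have $Y\le Y_1=0.56$, so that
$1-Yw_a\ge c_a\equiv1-Y_1w_a\ge0.16$. Let $v_1$ solve
$(-\nabla^2+\chi Y_1n)v_1=\chi n$, with exterior form
$\chi s_1N/(4\pi r)$. Then $Lv\ge L(c_av_1)$, which implies
$v\ge c_av_1\ge0$ and $s\ge c_as_1$. The function $f=1-Y_1v_1$ satisfies
$(1+K)f=1$, where
\begin{equation}
(Kf)(\bm r)=\chi Y_1\int
\frac{n(\bm r')f(\bm r')}{4\pi|\bm r-\bm r'|}\,d^3r' .
\end{equation}
The operator $K$ is symmetric and positive in the inner product
$\langle a,b\rangle=N^{-1}\int n\,ab\,d^3r$. Gauss's law and the
Cauchy-Schwarz inequality give
\begin{equation}
s_1=\langle1,(1+K)^{-1}1\rangle\ge\frac{1}{1+\langle1,K1\rangle}.
\end{equation}
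The earth's Newtonian potential is everywhere less than twice its
surface value~\cite{prem}, so
$K1\le k_\oplus\equiv\chi Y_1N_\oplus/(2\pi R_\oplus)$. With
$N_\oplus=3.60\times10^{51}$ and $m_eR_\oplus=1.65\times10^{19}$,
\begin{equation}
s\ge\frac{c_a}{1+k_\oplus},\qquad
k_\oplus=\left(\frac{g_{\rm P}}{2.27\times10^{-16}}\right)^{2}.
\label{eq:earth}
\end{equation}
Because $w\ge0$, the source in Eq.~\ref{eq:field} never exceeds $\chi n$,
and we also have $Y_1v\le K1\le k_\oplus$.

\begin{table}[t]
\caption{Inputs from MICROSCOPE~\cite{micro} and the E\"ot-Wash
balance~\cite{schlam}. The MICROSCOPE errors are added in quadrature,
and its charges are computed from atomic masses for the Ti-Al-V (90/6/4)
and Pt-Rh (90/10) alloys. The last row is the absolute central value plus
$2\sigma$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Ti$-$Pt & Ti$-$Be\\
\colrule
location & 710 km altitude & surface\\
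$10^3\Delta(B/\mu)$ & $0.80$ & $2.40$\\
$10^3\Delta(Z/\mu)$ & $57.0$ & $15.8$\\
$10^{15}\eta$ & $-1.5\pm2.75$ & $-30\pm180$\\
$10^{15}|\eta|_{\rm max}$ & $7.0$ & $390$\\
\end{tabular}
\end{ruledtabular}
\label{tab:in}
\end{table}

We now turn to the data in Table~\ref{tab:in}. Let $\mu$ be the mass of a
test body in atomic mass units $u$. Multiplying its charge by the gradient
of Eq.~\ref{eq:G}, and dividing by its weight, gives the E\"otv\"os
parameter of a pair of bodies falling toward the earth,
\begin{equation}
\eta=x\left[\Delta(B/\mu)-w\,\Delta(Z/\mu)\right].
\label{eq:eta}
\end{equation}
Here $x=\alpha s$, $\alpha=g_{\rm S}^2/(4\pi Gu^2)$ and
$4\pi Gu^2=7.32\times10^{-38}$. The two terms cancel for Ti$-$Pt when
$w=0.014$, so a second pair of materials is needed. From here on $w$
denotes the value at the MICROSCOPE orbit, $r_M=1.111R_\oplus$. There
are two cases.

If $w\ge1/60$, the Ti$-$Pt signal obeys
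\begin{equation}
|\eta|=xw\left(57.0-\frac{0.80}{w}\right)\times10^{-3}
\ge9.0\times10^{-3}\,xw ,
\end{equation}
so that $xw\le7.8\times10^{-13}$. Equation~\ref{eq:earth} gives
$\alpha\le xw\,(1+k_\oplus)/(wc_a)$. Since $w\ge\max(w_a,1/60)$, we have
$wc_a\ge0.0165$ throughout the range of Eq.~\ref{eq:amb}. Hence
$\alpha\le4.8\times10^{-11}(1+k_\oplus)$.

If $w<1/60$, then $c_a>0.99$, and $w_a+v<0.0186$ at the earth's surface.
At the surface $v=sk_\oplus/(2Y_1)$, so Eq.~\ref{eq:earth} forces
$k_\oplus<0.022$. The source density $n[1-Y(w_a+v)]$ is then within 3.2\%
of $n$ throughout the earth, and the torsion-balance result applies. The
balance senses the force perpendicular to the plumb line, which for an
undistorted source is $1.7\times10^{-3}$ of the total. The distortion is
stratified like the earth, so its field lies within the flattening angle,
$3.4\times10^{-3}$, of the plumb line. It changes the signal by less than
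7\%, and we allow 10\%. The Ti$-$Be result then requires
\begin{equation}
x\le\frac{3.9\times10^{-13}}{0.9\,(2.40-15.8\times0.0186)\times10^{-3}}
=2.06\times10^{-10}.
\end{equation}
Hence $xw\le3.5\times10^{-12}$ and
$\alpha\le2.1\times10^{-10}(1+k_\oplus)$.

In both cases, therefore,
\begin{align}
xw&\le3.5\times10^{-12},\label{eq:xw}\\
g_{\rm S}&\le3.92\times10^{-24}\sqrt{1+k_\oplus}.\label{eq:gs}
\end{align}
Each parameter point is tested against only one of the two experiments,
so these bounds retain at least $2\sigma$ confidence.

The limit for the earth follows from $w\ge v=\chi sN_\oplus/(4\pi r_M)$,
which gives
\begin{equation}
xw\ge\frac{N_\oplus\,{\cal G}_\oplus^2}{16\pi^2Gu^2m_er_M}
=\frac{{\cal G}_\oplus^2}{4.7\times10^{-69}} .
\end{equation}
Comparing with Eq.~\ref{eq:xw}, we obtain
\begin{equation}
{\cal G}_\oplus<1.3\times10^{-40}.
\label{eq:resE}
\end{equation}
For the sun we insert Eq.~\ref{eq:gs} into Eq.~\ref{eq:sun}. Writing
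$k=k_\odot$ and $\epsilon=k_\oplus/k_\odot=5.5\times10^{-4}$, we find
\begin{equation}
{\cal G}_\odot\le2.10\times10^{-41}\,
\frac{\sqrt{k(1+\epsilon k)}}{1+k}.
\end{equation}
The square of the last factor is at most $\tfrac14+\epsilon$ for all $k$.
Therefore
\begin{equation}
{\cal G}_\odot<1.1\times10^{-41}.
\label{eq:resS}
\end{equation}
Table~\ref{tab:out} compares these results with earlier work. Both are
set by the cancellation in Eq.~\ref{eq:eta}. Outside the window
$0.007<w<0.028$, the Ti$-$Pt result alone gives $x\le1.8\times10^{-11}$
and $xw\le2.5\times10^{-13}$, and both limits fall by a further factor of
about 3.

\begin{table}[b]
\caption{Upper limits on the strength
$|g_{\rm P}^eg_{\rm S}^N|/(\hbar c)$ of the monopole-dipole potential
for $\lambda>1$~AU. The last two rows are limits on $\cal G$ and assume
the non-derivative coupling of Eq.~\ref{eq:L}.}
\begin{ruledtabular}
\begin{tabular}{lcc}
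method & level & limit\\
\colrule
spin pendulum, sun~\cite{h06} & $1\sigma$ & $1.7\times10^{-36}$\\
spin pendulum, sun~\cite{h08} & $1\sigma$ & $9.4\times10^{-37}$\\
stars $\times$ free fall~\cite{raffelt,micro,troitsky} & $2\sigma$ each
 & $4\times10^{-38}$\\
this work, earth & $2\sigma$ & $1.3\times10^{-40}$\\
this work, sun & $2\sigma$ & $1.1\times10^{-41}$\\
\end{tabular}
\end{ruledtabular}
\label{tab:out}
\end{table}

The remaining approximations have little effect. We neglected screening
by the apparatus. For a 300~kg satellite of radius 0.5~m its fractional
size, $\chi Z/(4\pi R)$, is below $10^{-4}$ if $g_{\rm P}<10^{-10}$. We
assume this condition, which stellar cooling enforces by a wide
margin~\cite{ohare}; it is our only use of stellar-cooling data. Atomic
binding lowers the effective $Z$ by about 1\% for Pt and 0.2\% for Ti,
which strengthens the bounds in both cases above. Identifying $N$ with
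the mass in units of $u$ is accurate to 1\%. We treated the earth as
spherical for MICROSCOPE, but the first case satisfies Eqs.~\ref{eq:xw}
and \ref{eq:gs} with a factor of 4 to spare in $xw$ and $\alpha$.

Two restrictions on the scope of the result are essential. First, the
last term in Eq.~\ref{eq:Ve} is not implied by Eq.~\ref{eq:MW} alone. A
more general theory has $\tfrac12\zeta m_e\vartheta^2$ in its place, with
$\zeta=1$ for Eq.~\ref{eq:L}. For any $\zeta>0$ our derivation holds with
$\chi=\zeta g_{\rm P}^2/m_e$, and the limits in Eqs.~\ref{eq:resE} and
\ref{eq:resS} are divided by $\sqrt\zeta$. The solar limit improves on
all earlier entries in Table~\ref{tab:out} whenever $\zeta>10^{-7}$. We
obtain no limit for $\zeta=0$, the case of a purely derivative coupling
such as that of a Goldstone boson, and we have not treated $\zeta<0$. A
theory with $\zeta\sim1$ needs fine tuning to keep $\phi$ light and free
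in vacuum; we have taken $\lambda$ to be the physical range.

Second, $\cal G$ equals the bare product $g_{\rm P}g_{\rm S}$ only for an
unscreened source. For the earth this holds when
$g_{\rm P}\ll2\times10^{-16}$ and $w_a\ll1$. At larger $g_{\rm P}$ the
bare product can greatly exceed $\cal G$, and the constraint on the bare
couplings is Eq.~\ref{eq:gs}. The bare product is then not the strength
of either body's potential, and the pendulum limits must likewise be read
as limits on $\cal G$. The velocity-dependent and preferred-frame limits
of Refs.~\cite{h06,h08} are unaffected by our argument.

In summary, for the renormalizable Moody-Wilczek interaction, existing
free-fall data constrain the spin potential far more tightly than spin
experiments do. The energy $\beta$ of an electron spin is below
$2\times10^{-27}$~eV in the field of the sun at 1~AU. It is below
$4\times10^{-23}$~eV in the field of the earth at its surface, which is
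close to the gravitational scale $\hbar g/c=2.2\times10^{-23}$~eV. A
long-range monopole-dipole signal near the present sensitivity of spin
pendulums could not come from Eq.~\ref{eq:L} under the assumptions stated
here.

\end{document}
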